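\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\tor}{{\mathfrak t}}
\newcommand{\Pol}{\mathrm P}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bM}{{\bf M}}

\begin{document}

\title[Solitons, extremal metrics and entropy]{Mabuchi solitons and extremal K\"ahler metrics via an entropy inequality}
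\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apostolov, Lahdili and Nitta proved that an $n$-dimensional Fano manifold carries a $v$-soliton exactly when its anticanonical class contains a K\"ahler metric of scalar curvature $2(n+1-v)$. We give a short proof, for every smooth positive weight $v$, by comparing the Ding and Mabuchi energies of the two problems directly. The comparison is obtained by iterating one inequality, which comes from Yau's theorem and the fact that entropy is affine up to a bounded error.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $X$ with non-zero Futaki invariant has no K\"ahler--Einstein metric, and several substitutes have been proposed. Two of them are Calabi's \emph{extremal} metrics \cite{Calabi}, defined by a fourth order equation, and \emph{Mabuchi solitons} \cite{Mab01}, defined by a Monge--Amp\`ere equation. The latter belong to the family of \emph{$v$-solitons} studied by Berman--Witt Nystr\"om \cite{BWN} and Han--Li \cite{HL}. Fix a maximal compact torus $\T\subset\Aut_0(X)$, with canonical momentum polytope $\Pol_X$, and a smooth function $v>0$ on $\Pol_X$. A $v$-soliton is a $\T$-invariant K\"ahler metric $\omega\in 2\pi c_1(X)$, with momentum map $\mu_\omega$, such that
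\[ \Ric(\omega)-\omega=\tfrac12 dd^c\log v(\mu_\omega). \]
Mabuchi solitons are the $v$-solitons with $v$ affine-linear.

\bigskip
The purpose of this note is to give a simpler proof of the following result of Apostolov--Lahdili--Nitta.

\begin{thm}[{\cite[Theorem 1]{ALN}}]\label{main}
Let $X$ be a Fano manifold of complex dimension $n$, and let $v$ be a smooth positive function on $\Pol_X$ with $\int_X v(\mu_\omega)\omega^n=\int_X\omega^n$. The following are equivalent:
\begin{enumerate}
\item[(i)] $2\pi c_1(X)$ contains a $\T$-invariant $v$-soliton;
\item[(ii)] $2\pi c_1(X)$ contains a $\T$-invariant K\"ahler metric $\omega$ with
\begin{equation}\label{scal}
\Scal(\omega)=2\big(n+1-v(\mu_\omega)\big).
\end{equation}
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(ii) goes back to an observation of Nakamura \cite[\S9.6]{Mab21}, and the difficulty lies in the converse. In \cite{ALN} it is reached through a chain of equivalent stability conditions, using the Yau--Tian--Donaldson correspondence of \cite{HL} for special test configurations, and thus the minimal model program. The closest earlier work to ours is the analytic proof of Hisamoto--Nakamura \cite{HN}, written for log-concave $v$ and extended by Nakamura \cite{Nak} to more general weighted equations. They solve the soliton equation along Aubin's continuity path. This requires an eigenvalue estimate for openness, a bound for the Mabuchi energy along the path, and a compactness argument.

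\bigskip
Like these proofs, ours takes as known the analytic existence criterion for each of the two equations separately. Namely, (i) is equivalent to the coercivity of a Ding functional $\bD$, and (ii) to the coercivity of a Mabuchi energy $\bM$ (Theorems~\ref{crit-D} and~\ref{crit-M} below). What has to be supplied is a link between the two functionals. It is noted in \cite[\S1]{HN} that the available methods do not compare them quantitatively. We give such a comparison.

\begin{thm}\label{comparison}
In the setting of Theorem~\ref{main}, $\bD$ is bounded below if and only if $\bM$ is, and $\bD$ is coercive relative to $\T_\C$ if and only if $\bM$ is.
\end{thm}

For $v=1$, results of this kind are due to H.~Li \cite{Li}, Rubinstein \cite{Rub} and Berman \cite{Ber13}, and we use Berman's thermodynamical point of view. Both functionals are restrictions of a free energy $\bF(\rho,\varphi)$ depending on a volume form $\rho$ and a potential $\varphi$. The Ding functional is its minimum over $\rho$, and the Mabuchi energy is its value at the Monge--Amp\`ere measure $\rho=\MA(\varphi)$. When $v=1$, the solution of $\MA(\psi)=\rho$ minimizes $\bF(\rho,\cdot)$, so a lower bound for $\bM$ is one for $\bF$. This fails for other weights. We show instead that a \emph{fixed fraction} of $\rho$ is the Monge--Amp\`ere measure of a potential which is as good as $\varphi$ up to a constant. We split this fraction off and repeat with the remainder. Apart from calculus, the proof of Theorem~\ref{comparison} uses only Yau's theorem and the quasi-triangle inequality for Aubin's functional.

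Taking $v$ affine-linear, one recovers the main application in \cite{ALN}.

\begin{cor}\label{cor}
A Fano manifold of dimension $n$ has a Mabuchi soliton if and only if $2\pi c_1(X)$ contains an extremal K\"ahler metric with $\Scal<2(n+1)$.
\end{cor}

\section{Preliminaries}

\subsection{Notation and normalization}
Fix a $\T$-invariant K\"ahler metric $\omega_0\in2\pi c_1(X)$. Let $\cH$ be the space of smooth $\T$-invariant functions $\varphi$ with
\[ \omega_\varphi:=\omega_0+\tfrac12dd^c\varphi=\omega_0+i\partial\bar\partial\varphi>0. \]
We put $\Delta_\varphi f:=\mathrm{tr}_{\omega_\varphi}(i\partial\bar\partial f)=\frac12\mathrm{div}\,\nabla f$, and recall that $\Scal(\omega)=2\,\mathrm{tr}_\omega\Ric(\omega)$.

The lift of $\T$ to $K_X^{-1}$ determines momentum maps $\mu_\varphi:X\to\tor^*$, where $\tor$ is the Lie algebra of $\T$. For $\xi\in\tor$ they satisfy
\[ \omega_\varphi(\xi,\cdot)=-d\mu_\varphi^\xi,\qquad \mu_\varphi^\xi=\mu_0^\xi+\tfrac12d^c\varphi(\xi). \]
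Neither the image $\Pol_X=\mu_\varphi(X)$ nor the push-forward of $\omega_\varphi^n$ by $\mu_\varphi$ depends on $\varphi$, see \cite{BWN,Lah}.

Let $\cV$ be the set of smooth, positive, $\T$-invariant volume forms of total mass $1$. From now on $v$ is as in Theorem~\ref{main}, so that
\[ \MA(\varphi):=\frac{\omega_\varphi^n}{\int_X\omega_0^n}\in\cV,\qquad \MA_v(\varphi):=v(\mu_\varphi)\MA(\varphi)\in\cV. \]
Let $\nu\in\cV$ be the volume form with Ricci form $\omega_0$. Thus $\nu=e^{h_0}\MA(0)$, where $\Ric(\omega_0)-\omega_0=i\partial\bar\partial h_0$.

\subsection{The weighted Monge--Amp\`ere energy}
When $\varphi$ varies in the direction $g$, the variation of $\mu_\varphi^\xi$ is $\frac12d^cg(\xi)=\frac12\langle d\mu^\xi_\varphi,dg\rangle_\varphi$, and that of $\MA(\varphi)$ is $(\Delta_\varphi g)\MA(\varphi)$. The variation of $\MA_v(\varphi)$ is therefore $\frac12\mathrm{div}\big(v(\mu_\varphi)\nabla g\big)\MA(\varphi)$. For $\T$-invariant $f$ and $g$ this gives
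\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\int_X f\,\MA_v(\varphi+tg)=-\frac12\int_X\langle df,dg\rangle_\varphi\,\MA_v(\varphi).
\end{equation}
The right-hand side is symmetric in $f$ and $g$, so there is a functional $\bE_v$ on $\cH$ with
\[ (d_\varphi\bE_v)(\dot\varphi)=\int_X\dot\varphi\,\MA_v(\varphi),\qquad \bE_v(0)=0, \]
as in \cite{BWN,Lah,HL}. Integrating along $t\varphi$ shows that $\bE_v(\varphi)\le\sup_X\varphi$. Put
\begin{equation}\label{Jv}
\bJ_v(\psi,\varphi):=\bE_v(\psi)-\bE_v(\varphi)+\int_X(\varphi-\psi)\,\MA_v(\psi),\qquad \bJ:=\bJ_1.
\end{equation}
By \eqref{variation} and Taylor's formula along $\psi_t=\psi+t(\varphi-\psi)$,
\[ \bJ_v(\psi,\varphi)=\frac12\int_0^1(1-t)\int_X|d(\varphi-\psi)|^2_{\psi_t}\,\MA_v(\psi_t)\,dt. \]
Hence
\begin{equation}\label{JvJ}
\bJ_v(\psi,\varphi)\ge(\min v)\,\bJ(\psi,\varphi)\ge0.
\end{equation}

The functional $\bJ$ is Aubin's. It depends only on the two metrics, so we also write it as $\bJ(\omega_\psi,\omega_\varphi)$, and it is unchanged when both are pulled back by the same automorphism. It satisfies the quasi-triangle inequality
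\[ \bJ(\omega,\omega'')\le c_n\big(\bJ(\omega,\omega')+\bJ(\omega',\omega'')\big), \]
with $c_n$ depending only on $n$. (This is \cite[Theorem 1.8]{BBEGZ}, stated there for Aubin's functional ${\bf I}$, which satisfies $\bJ\le{\bf I}\le(n+1)\bJ$.) Set
\[ \bJ_\T(\varphi):=\inf_{\sigma\in\T_\C}\bJ(\omega_0,\sigma^*\omega_\varphi). \]
Applying the inequality to $\omega_0,\sigma^*\omega_\psi,\sigma^*\omega_\varphi$ and taking the infimum over $\sigma$, we get
\begin{equation}\label{triangle}
\bJ_\T(\varphi)\le c_n\big(\bJ_\T(\psi)+\bJ(\psi,\varphi)\big).
\end{equation}

\begin{defn}
A functional on $\cH$ is \emph{coercive relative to $\T_\C$} if it is bounded below by $\Lambda\bJ_\T-B$ for some constants $\Lambda>0$ and $B$.
\end{defn}

\subsection{$v$-solitons}
The weighted Ding functional is
\[ \bD(\varphi):=-\log\int_Xe^{-\varphi}\nu-\bE_v(\varphi). \]
Its differential is $\nu_\varphi-\MA_v(\varphi)$, where $\nu_\varphi:=e^{-\varphi}\nu/\int_Xe^{-\varphi}\nu$ is the element of $\cV$ with Ricci form $\omega_\varphi$. Its critical points are thus the $v$-solitons.

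\begin{thm}[{Han--Li \cite[Theorem 1.6]{HL}}]\label{crit-D}
There is a $\T$-invariant $v$-soliton in $2\pi c_1(X)$ if and only if $\bD$ is coercive relative to $\T_\C$.
\end{thm}

In \cite{HL} this is formulated for potentials of finite energy, to which coercivity extends by approximation. Smoothness of the solution is \cite[Proposition 3.8]{HL}. As pointed out in \cite{HN}, that step uses log-concavity of $v$; the restriction was removed by Jubert--Pan \cite{JP}, see also \cite[\S1]{Nak}.

\subsection{Yau's theorem}
We use it in the following form.

\begin{thm}[{Yau \cite[Theorem 4]{Yau}}]\label{yau}
Let $\Phi(x,t)$ be a smooth function on $X\times\R$ with $\partial_t\Phi\ge0$. Suppose that $\int_Xe^{\Phi(x,f(x))}\omega_0^n=\int_X\omega_0^n$ for some smooth function $f$. Then there is a smooth function $\psi$ with $\omega_\psi>0$ and $\omega_\psi^n=e^{\Phi(x,\psi(x))}\omega_0^n$.
\end{thm}

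If $\partial_t\Phi>0$, the maximum principle shows that $\psi$ is unique. It is then $\T$-invariant whenever $\Phi$ is.

\section{The Ding and Mabuchi functionals as free energies}

For $\rho,\tau\in\cV$, let $\Ent(\rho|\tau):=\int_X\log(\rho/\tau)\,\rho$, which is non-negative by Jensen's inequality. Define the \emph{free energy} on $\cV\times\cH$ by
\[ \bF(\rho,\varphi):=\Ent(\rho|\nu)+\int_X\varphi\,\rho-\bE_v(\varphi). \]
From the definitions, $\bF(\rho,\varphi)=\bD(\varphi)+\Ent(\rho|\nu_\varphi)$. Therefore
\begin{equation}\label{D=F}
\bD(\varphi)=\bF(\nu_\varphi,\varphi)=\min_{\rho\in\cV}\bF(\rho,\varphi).
\end{equation}
The second functional is
\[ \bM(\varphi):=\bF(\MA(\varphi),\varphi). \]

\begin{lemma}\label{l:M}
With $w:=2(n+1-v)$, we have
\[ (d_\varphi\bM)(\dot\varphi)=-\frac12\int_X\dot\varphi\,\big(\Scal(\omega_\varphi)-w(\mu_\varphi)\big)\MA(\varphi). \]
\end{lemma}

\begin{proof}
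The function $h:=-\log(\MA(\varphi)/\nu)-\varphi$ satisfies $\Ric(\omega_\varphi)-\omega_\varphi=i\partial\bar\partial h$, so $\Delta_\varphi h=\frac12\Scal(\omega_\varphi)-n$. Moreover $\bM(\varphi)=-\int_Xh\,\MA(\varphi)-\bE_v(\varphi)$ and $\dot h=-\Delta_\varphi\dot\varphi-\dot\varphi$. Differentiating and integrating by parts gives
\[ (d_\varphi\bM)(\dot\varphi)=\int_X\dot\varphi\,\big(1-\Delta_\varphi h-v(\mu_\varphi)\big)\MA(\varphi), \]
which is the stated formula.
\end{proof}

Up to a positive factor and an additive constant, $\bM$ is thus Lahdili's weighted Mabuchi energy \cite{Lah} for the pair of weights $(1,w)$. Its critical points are the solutions of \eqref{scal}. The normalization of $v$ says that $w(\mu_\varphi)$ has the same mean value $2n$ as the scalar curvature. The existence criterion for this equation reads as follows.

\begin{thm}[\cite{AJL,DJL}]\label{crit-M}
There is a $\T$-invariant solution of \eqref{scal} in $2\pi c_1(X)$ if and only if $\bM$ is coercive relative to $\T_\C$.
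\end{thm}

Necessity is \cite[Theorem 1]{AJL}. Sufficiency is due to Chen--Cheng \cite{CC} and He \cite{He} for affine-linear $w$. For general $w$ it is \cite[Theorem 1.1]{DJL} with first weight equal to $1$. (There coercivity is expressed with the distance $d_1$, which is equivalent by \cite{DR}.)

\begin{rem}
Invariance under $\T_\C$ is often made part of the definition of coercivity. For $\bD$ and $\bM$ it is automatic. Their differentials are $\T_\C$-invariant $1$-forms on $\cH/\R$, so both functionals are affine along the orbits of one-parameter subgroups of $\T_\C$. If bounded below, they are constant along these orbits.
\end{rem}

\section{Proof of the main results}

\subsection{Nakamura's inequality}
Taking $\rho=\MA(\varphi)$ in \eqref{D=F} gives
\begin{equation}\label{easy}
\bM\ge\bD.
\end{equation}
So if $\bD$ is bounded below, or coercive, the same holds for $\bM$. This is Nakamura's argument, carried out for general $v$ in \cite{ALN}.

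\subsection{Splitting off a Monge--Amp\`ere measure}
Since $v$ is positive on the compact set $\Pol_X$, we may fix $a\in(0,1)$ with
\[ a<v<a^{-1}\quad\text{on }\Pol_X. \]
The next lemma is the key step. Its auxiliary equation is a bounded variant of the equation $\MA(\psi)=e^{\beta(\psi-\varphi)}\rho$ that Berman \cite{Ber19} used to approximate envelopes. The entropy estimate in its proof is the classical mixing inequality of statistical mechanics.

\begin{lemma}\label{l:split}
There is a constant $C$, depending only on $v$ and $a$, with the following property. For every $(\rho,\varphi)\in\cV\times\cH$ there is $(\rho',\psi)\in\cV\times\cH$ such that $\rho'\le(1+a)\rho$ and
\begin{equation}\label{key}
\bF(\rho,\varphi)\ge a\,\bM(\psi)+a\,\bJ(\psi,\varphi)+(1-a)\,\bF(\rho',\psi)-C.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi(t):=a^{-\tanh t}$ increases from $a$ to $a^{-1}$, with $\chi'>0$ and $\chi(0)=1$. Apply Theorem~\ref{yau} with $f=\varphi$ and $\Phi(x,t)=\log\chi(t-\varphi(x))+\log(\rho/\MA(0))(x)$. We obtain $\psi\in\cH$ with
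\[ \MA(\psi)=\chi(\psi-\varphi)\,\rho. \]
In particular $a^2\rho<a\,\MA(\psi)<\rho$. Hence
\begin{equation}\label{split}
\rho=a\,\MA(\psi)+(1-a)\rho'
\end{equation}
for some $\rho'\in\cV$, and $(1-a)\rho'\le(1-a^2)\rho$, that is, $\rho'\le(1+a)\rho$.

\smallskip
We first replace $\varphi$ by $\psi$. With $g:=\psi-\varphi$, the definition \eqref{Jv} gives
\begin{align*}
\bF(\rho,\varphi)-\bF(\rho,\psi)&=\bJ_v(\psi,\varphi)+\int_Xg\,\big(\MA_v(\psi)-\rho\big)\\
&=\bJ_v(\psi,\varphi)+\int_Xg\,\big(v(\mu_\psi)\chi(g)-1\big)\,\rho.
\end{align*}
By the choice of $a$, we have $v\chi(t)>1$ on $\Pol_X$ for $t\gg0$, and $v\chi(t)<1$ on $\Pol_X$ for $t\ll0$. So the function $t\,(v(x)\chi(t)-1)$ is positive outside a compact subset of $\Pol_X\times\R$, and is therefore bounded below by a constant $-C_0$. As $\rho$ has mass $1$, \eqref{JvJ} yields
\begin{equation}\label{step1}
\bF(\rho,\varphi)\ge\bF(\rho,\psi)+a\,\bJ(\psi,\varphi)-C_0.
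\end{equation}

\smallskip
We now split $\rho$. By \eqref{split}, $\rho\ge a\,\MA(\psi)$ and $\rho\ge(1-a)\rho'$, so
\begin{align*}
\Ent(\rho|\nu)&=a\int_X\log(\rho/\nu)\,\MA(\psi)+(1-a)\int_X\log(\rho/\nu)\,\rho'\\
&\ge a\,\Ent(\MA(\psi)|\nu)+(1-a)\,\Ent(\rho'|\nu)+a\log a+(1-a)\log(1-a).
\end{align*}
The last two terms add up to at least $-\log2$. The rest of $\bF(\rho,\psi)$ is affine in $\rho$, and thus
\begin{equation}\label{step2}
\bF(\rho,\psi)\ge a\,\bM(\psi)+(1-a)\,\bF(\rho',\psi)-\log2.
\end{equation}
Combining \eqref{step1} and \eqref{step2} gives \eqref{key} with $C=C_0+\log2$.
\end{proof}

\subsection{The converse}

\begin{lemma}\label{l:bound}
If $m:=\inf_\cH\bM$ is finite, then $\bF\ge m-C/a$ on $\cV\times\cH$.
\end{lemma}

\begin{proof}
We start from a crude bound. Since $\Delta_0\varphi>-n$, Green's formula gives a constant $K$ with $\int_X(\sup_X\varphi-\varphi)\,\nu\le K$ for all $\varphi\in\cH$. Using $\Ent\ge0$ and $\bE_v(\varphi)\le\sup_X\varphi$, we get
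\begin{equation}\label{crude}
\bF(\rho,\varphi)\ge-\int_X\big(\sup_X\varphi-\varphi\big)\,\rho\ge-K\sup_X(\rho/\nu).
\end{equation}

Given $(\rho_0,\varphi_0)\in\cV\times\cH$, apply Lemma~\ref{l:split} repeatedly. This produces pairs $(\rho_k,\varphi_k)$ with $\rho_k\le(1+a)^k\rho_0$. Since $\bM\ge m$ and $\bJ\ge0$, they satisfy
\[ \bF(\rho_k,\varphi_k)\ge a\,(m-C/a)+(1-a)\,\bF(\rho_{k+1},\varphi_{k+1}). \]
By induction and then \eqref{crude},
\begin{align*}
\bF(\rho_0,\varphi_0)&\ge\big(1-(1-a)^k\big)(m-C/a)+(1-a)^k\,\bF(\rho_k,\varphi_k)\\
&\ge\big(1-(1-a)^k\big)(m-C/a)-K(1-a^2)^k\sup_X(\rho_0/\nu).
\end{align*}
Now let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
One direction of each statement is \eqref{easy}. If $\bM$ is bounded below, so is $\bD$, by \eqref{D=F} and Lemma~\ref{l:bound}.

Suppose that $\bM\ge\Lambda\bJ_\T-B$, where we may assume $0<\Lambda\le1$. Then $\bM$ is bounded below, and so is $\bF$ by Lemma~\ref{l:bound}. Given $\varphi\in\cH$, apply Lemma~\ref{l:split} to $(\nu_\varphi,\varphi)$. With constants $C_1,C_2$ independent of $\varphi$, we obtain
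\begin{align*}
\bD(\varphi)=\bF(\nu_\varphi,\varphi)&\ge a\,\bM(\psi)+a\,\bJ(\psi,\varphi)-C_1\\
&\ge a\Lambda\big(\bJ_\T(\psi)+\bJ(\psi,\varphi)\big)-C_2\ \ge\ \frac{a\Lambda}{c_n}\,\bJ_\T(\varphi)-C_2,
\end{align*}
where the last step is \eqref{triangle}. Thus $\bD$ is coercive relative to $\T_\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (i) is equivalent to the coercivity of $\bD$ by Theorem~\ref{crit-D}, and (ii) to the coercivity of $\bM$ by Theorem~\ref{crit-M}. These are equivalent by Theorem~\ref{comparison}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $X$ has a $v$-soliton with $v>0$ affine-linear, and scale $v$ so that it is normalized. Theorem~\ref{main} gives a solution of \eqref{scal}. Its scalar curvature is a Killing potential and is less than $2(n+1)$, as required.

Conversely, let $\omega\in2\pi c_1(X)$ be extremal with $\Scal(\omega)<2(n+1)$. By Calabi's theorem \cite{Calabi}, after a pull-back by an automorphism $\omega$ is $\T$-invariant. The Killing field with potential $\Scal(\omega)$ commutes with $\T$, so it lies in $\tor$ by maximality. Thus $\Scal(\omega)=\ell(\mu_\omega)$ with $\ell$ affine-linear. The weight $v:=n+1-\frac12\ell$ is positive on $\Pol_X=\mu_\omega(X)$, and it is normalized because $\Scal(\omega)$ has mean value $2n$. As $\omega$ solves \eqref{scal}, Theorem~\ref{main} gives a $v$-soliton, which is a Mabuchi soliton.
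\end{proof}

\end{document}
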